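# Sharp Interpolation and Extension on Closed Faces of C\*-Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. G. Brown proved an interpolation–extension theorem for the closed face supported by a projection $p$. A continuous affine functional on the face which lies between an upper semicontinuous $k$ and a lower semicontinuous $h\ge k$ has a continuous extension between $k$ and $h$, provided $p(h-k)p\ge\eta p$ with $\eta>0$. Moreover, an extension which violates the bounds by $\epsilon<\eta$ can be corrected at a cost of $O((\epsilon/\eta)^{1/4}\|h-k\|)$ in norm. The sharpness of this estimate was left open. We show that the right exponent is $1/2$, and that the best leading constant is $\big(\frac32+(2-2\eta/\|h-k\|)^{1/2}\big)^{1/2}$. We then remove the hypothesis on $p(h-k)p$. We give a necessary and sufficient condition on $p$ and $h-k$ for the cost of correction to tend to $0$ uniformly with $\epsilon$. We also characterize the closed projections $p$ for which an extension to the whole quasi-state space exists for all $h$ and $k$.

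## §1. Definitions, notation, and earlier results.

Let $A$ be a C\*-algebra, $A^{**}$ its enveloping von Neumann algebra, and $Q$ its quasi-state space. A projection $q\in A^{**}$ is *closed* if the face $F(q)=\{\varphi\in Q:\varphi(1-q)=0\}$ is weak\* closed. Equivalently, $1-q$ is *open*, that is, it supports a hereditary C\*-subalgebra $\operatorname{her}(1-q)$ of $A$. In that case $qA_{sa}q$ is a Banach space with bidual $qA^{**}_{sa}q$, and it consists of the elements which are continuous on $F(q)$.

We say that $h\in qA^{**}_{sa}q$ is *lsc on $q$* if it is lower semicontinuous on $F(q)$, and we define *usc on $q$* similarly. By [B2, Proposition 1.3] this is the relative form of the strong semicontinuity of Akemann and Pedersen [AP]. The projection $q$ is lsc on $q$. If $h$ is lsc on $q$ and $p\le q$ is closed, then $php$ is lsc on $p$. We write $z(e)$ for the central support of a projection $e$, and $\chi_I(x)$ for a spectral projection. A *symmetry* is a self-adjoint unitary. Our general reference is [P].

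Let $p$ be a projection in a von Neumann algebra $M$, and let $k\le h$ in $M_{sa}$. For $\epsilon\ge0$ and $pkp\le y\le php$ put
$$\mathcal B_\epsilon(y)=\{x\in M_{sa}: pxp=y,\ k-\epsilon1\le x\le h+\epsilon1\},$$
$$\omega(\epsilon)=\sup_y\ \sup_{x'\in\mathcal B_\epsilon(y)}\operatorname{dist}(x',\mathcal B_0(y)).$$
The function $\omega$ depends only on $p$ and $h-k$. Our main interest is the following situation:
$$p\le q\text{ are closed in }A^{**},\quad M=qA^{**}q,\quad h\text{ is lsc on }q,\quad k\text{ is usc on }q,\quad k\le h.\tag{1}$$
Here $y$ is called *admissible* if $y\in pA_{sa}p$ and $pkp\le y\le php$. We put $\mathcal A_\epsilon(y)=\mathcal B_\epsilon(y)\cap qAq$. We define $\omega_A$ in the same way as $\omega$, using only admissible $y$ and replacing $\mathcal B$ by $\mathcal A$. The distance to the empty set is $\infty$.

The following results are due to Brown.

**Theorem 1.1** ([B2, Theorems 2.2 and 2.10]). *Assume (1).*

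*(i) The set $\{x\in qA_{sa}q:k\le x\le h\}$ is $\sigma$-weakly dense in $\{x\in M_{sa}:k\le x\le h\}$.*

*(ii) If $p(h-k)p\ge\eta p$ for some $\eta>0$ and $y$ is admissible, then $\mathcal A_0(y)$ is non-empty and $\sigma$-weakly dense in $\mathcal B_0(y)$.*

*(iii) If in addition $\epsilon<\eta\le\|h-k\|$, then $\omega_A(\epsilon)\le C(\epsilon/\eta)^{1/4}\|h-k\|$, with $C$ universal.*

**Lemma 1.2** ([B1, Corollary 3.4]). *If $p$ is closed and $y\in pA_{sa}p$, then $y=pap$ for some $a\in A_{sa}$ with $\|a\|=\|y\|$.*

Brown leaves open whether the exponent $1/4$ is sharp [B2, Remark 2.9]. He notes there that $1/2$ can be obtained under the stronger hypothesis $h-k\ge\eta1$. He also shows that the hypothesis in (ii) is unnecessary for central $p$, but that it cannot be dropped in general [B2, Example 2.11]. Theorem 2.4 below settles the question of sharpness, and Theorems 3.2 and 4.4 determine when the hypothesis can be dropped.

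We begin with a description of $\mathcal B_0(y)$.

**Lemma 1.3.** *Let $b=(h-k)^{1/2}$, and let $E$ be the range projection of $bp$. If $pkp\le y\le php$, there is a unique $\tau\in M$ with $0\le\tau\le E$ and $y=pkp+pb\tau bp$. Moreover*
$$\mathcal B_0(y)=\{k+b\sigma b:\sigma\in M,\ 0\le\sigma\le1,\ E\sigma E=\tau\}\ne\emptyset.$$

*Proof.* If $0\le x\le v^*v$ in $M$, then $x=v^*\sigma v$ for a unique positive contraction $\sigma\in M$ supported by the range projection of $v$ (cf. [D]). Apply this with $v=bp$ and with $v=b$. ∎

The next result reduces questions about $\omega_A$ to questions about $\omega$. The method, separation followed by iteration, is that of Brown's proof of 1.1(ii).

**Proposition 1.4.** *Assume (1).*

*(i) For $\epsilon>0$ we have $\omega(\epsilon)\le\omega_A(2\epsilon)$.*

*(ii) Suppose $\omega(\epsilon)\to0$ as $\epsilon\to0$, and let $y$ be admissible. Then $\mathcal A_0(y)$ is non-empty and $\sigma$-weakly dense in $\mathcal B_0(y)$, and*
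$$\operatorname{dist}(x',\mathcal A_0(y))=\operatorname{dist}(x',\mathcal B_0(y))\qquad(x'\in qA_{sa}q).$$
*In particular $\omega_A\le\omega$.*

*Proof.* (i) Let $x'\in\mathcal B_\epsilon(y)$, where $y$ need not be admissible. Apply 1.1(i) on $q$ and on $p$. We get $\sigma$-weakly convergent nets $x_i\to x'$ and $y_i\to y$, with $x_i\in qA_{sa}q$, $k-\epsilon q\le x_i\le h+\epsilon q$, and $y_i$ admissible. Then $px_ip-y_i\to0$ weakly in $pAp$. After passing to convex combinations, we may assume that this convergence is in norm. By Lemma 1.2 we can then modify the $x_i$ so that $x_i\in\mathcal A_{2\epsilon}(y_i)$ eventually, and still $x_i\to x'$.

If $\gamma>\omega_A(2\epsilon)$, there are $u_i$ with $\|u_i\|\le\gamma$ and $x_i+u_i\in\mathcal A_0(y_i)$. Any $\sigma$-weak cluster point $u$ of $(u_i)$ satisfies $\|u\|\le\gamma$ and $x'+u\in\mathcal B_0(y)$.

(ii) For $\epsilon>0$, 1.1(ii) applies to $k-\epsilon q$ and $h+\epsilon q$. So the convex set $\mathcal A_\epsilon(y)$ is $\sigma$-weakly dense in $\mathcal B_\epsilon(y)$. By the Hahn–Banach theorem, for $x'\in qA_{sa}q$,
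$$\operatorname{dist}(x',\mathcal A_\epsilon(y))=\operatorname{dist}(x',\mathcal B_\epsilon(y))\le\operatorname{dist}(x',\mathcal B_0(y)).\tag{2}$$

Given $\gamma>0$, choose positive $\epsilon_n\to0$ with $\omega(\epsilon_n)<2^{-n}\gamma$. By (2) we can choose $x_n\in\mathcal A_{\epsilon_n}(y)$ recursively so that
$$\|x_1-x'\|<\operatorname{dist}(x',\mathcal B_0(y))+\gamma,\qquad\|x_{n+1}-x_n\|<2^{-n}\gamma.$$
The limit lies in $\mathcal A_0(y)$. This proves existence and the distance formula.

Finally, each $x\in\mathcal B_0(y)$ is a $\sigma$-weak limit of elements of $\mathcal A_\epsilon(y)$, and these have distance at most $\omega(\epsilon)$ from $\mathcal A_0(y)$. Taking a cluster point as in (i), we see that $x$ has distance at most $\omega(\epsilon)$ from the $\sigma$-weak closure of $\mathcal A_0(y)$. Now let $\epsilon\to0$. ∎

## §2. The sharp interpolation–extension theorem.

In the three lemmas of this section $M$ is a von Neumann algebra acting on a Hilbert space $H$. The first lemma treats the case $p=0$. The choice of $x$ is the one used for [B2, Lemma 2.1], and only the estimate is new.

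**Lemma 2.1.** *Let $a\in M_+$, $w\in M_{sa}$, $\epsilon>0$, and $\pm w\le a+\epsilon1$. Then there is $x\in M_{sa}$ with $\pm x\le a$ and $\|x-w\|\le(\epsilon^2+\epsilon\|a\|)^{1/2}$.*

*Proof.* Put $G=a+\epsilon1$. Write $w=G^{1/2}sG^{1/2}$ with $s$ a self-adjoint contraction, and let $x=a^{1/2}sa^{1/2}$. If $Z=G^{1/2}+a^{1/2}$, then $G^{1/2}-a^{1/2}=\epsilon Z^{-1}$. Hence
$$\langle(w-x)\xi,\xi\rangle=\epsilon\operatorname{Re}\langle sZ^{-1}\xi,Z\xi\rangle.$$
The spectrum of $Z$ lies between $t_0=\epsilon^{1/2}$ and $t_1=(\|a\|+\epsilon)^{1/2}+\|a\|^{1/2}$. For a unit vector $\xi$, the Kantorovich inequality gives
$$\|Z\xi\|\,\|Z^{-1}\xi\|\le\tfrac12(t_1/t_0+t_0/t_1)=(1+\|a\|/\epsilon)^{1/2}.\qquad∎$$

The construction in the next lemma rests on the familiar structure of a pair of projections [H]; compare also the completions in [DKW]. Inequality (3) is what will give the best constant.

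**Lemma 2.2.** *Let $s$ be a symmetry and $e$ a projection in $M$. Let $\delta>0$ and $r=1+\delta$, and assume $\|ese\|\le1/r$. Then there is a symmetry $\sigma\in M$ such that $e\sigma e=r\,ese$, $\|rs-\sigma\|\le(r^2-1)^{1/2}$, and*
$$\pm(rs-\sigma)+\lambda(e-ses)\le\sqrt{2r\delta}\,\big(\nu e+\nu^{-1}(1-e)\big)+\sqrt2\,\delta\,1\tag{3}$$
*whenever $1\le\nu\le\sqrt2$ and $0\le\lambda\le\sqrt{r\delta}$.*

*Proof.* Put $\rho=(r^2-1)^{1/2}$ and $d=\rho/r$. Let $v=es(1-e)$, $s_2=v+v^*$, and $s_1=s-s_2$. Separating the diagonal and off-diagonal parts of $s^2=1$, we get
$$s_1^2+s_2^2=1,\qquad s_1s_2=-s_2s_1.$$
Let $s_2=u\mu$ be the polar decomposition, and let $P=u^2$. Then $\mu$ and $P$ commute with $e$, $s$ and $u$. The self-adjoint partial isometry $u$ anticommutes with $s_1$ and with $2e-1$.

We have $\mu^2=vv^*+v^*v$ and $vv^*=e-(ese)^2\ge d^2e$. Hence $P\ge e$ and $dP\le\mu\le P$. Also $e-ses=(v-v^*)s$ is self-adjoint, so its square is $(v-v^*)(v^*-v)=\mu^2$. Therefore $e-ses\le\mu$.

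The function $f(t)=rt-r(t^2-d^2)^{1/2}$ is convex on $[d,1]$ and decreases from $f(d)=\rho$ to $f(1)=\delta$. Define $\sigma=s$ on $(1-P)H$, and
$$\sigma=rs-uf(\mu)=rs_1+ru(\mu^2-d^2)^{1/2}\quad\text{on }PH.$$
On $PH$ we have $\sigma^2=r^2(1-d^2)=1$, so $\sigma$ is a symmetry. Since $eue=0$, we have $e\sigma e=r\,ese$. Clearly $\|rs-\sigma\|\le\rho$.

On $(1-P)H$ the left side of (3) is $\pm\delta s$, so (3) holds there. Let $N=\nu e+\nu^{-1}(1-e)$. Since $u$ is an off-diagonal contraction, $\pm u\le N$. So on $PH$ the left side of (3) is at most $Nf(\mu)+\lambda\mu$. For $\theta\in\{\nu,\nu^{-1}\}$ and $t\in[d,1]$, convexity gives
$$\theta f(t)+\lambda t\le\max(\theta\rho+\lambda d,\ \lambda+\theta\delta)\le\theta\sqrt{2r\delta}+\sqrt2\,\delta.$$
The last step uses $\rho\le\sqrt{2r\delta}$, $\lambda d\le\sqrt2\,\delta$, and $1/\sqrt2\le\theta\le\sqrt2$. Since $N$ commutes with $\mu$, (3) follows. ∎

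For $0<m\le1$ put
$$c_1=(1/m-1)^{1/2},\qquad c_2=(2/m)^{1/2},\qquad K=\big(1+(c_1+c_2)^2\big)^{1/2}=\Big(\frac{3+2\sqrt{2-2m}}m\Big)^{1/2}.$$

**Lemma 2.3** (cf. [B2, Lemma 2.8]). *Let $p$ be a projection in $M$ and $0\le a\le1$ in $M$, and assume that the spectrum of $pap$ omits $(0,m)$. Let $\epsilon>0$, and let $w\in M_{sa}$ satisfy $\pm w\le a+\epsilon1$ and $\pm pwp\le pap$. Then there is $x\in M_{sa}$ with $\pm x\le a$, $pxp=pwp$, and*
$$\|x-w\|<K\sqrt\epsilon+6\epsilon/m.$$

*Proof.* Let $p_1$ be the range projection of $pap$. Then $pwp=p_1wp_1$, and $pxp=p_1xp_1$ whenever $\pm x\le a$. So we may replace $p$ by $p_1$ and assume $pap\ge mp$. Put
$$\delta=\epsilon/m,\qquad r=1+\delta=1+\epsilon+\epsilon c_1^2.$$

*Construction of $x$.* All operators below are matrices over $M$, and inverses of $pap$ are taken in $pMp$. Let
$$V=a^{1/2}(pap)^{-1/2},\qquad T=(1-a)^{1/2}(pap)^{-1/2}.$$
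Then $V^*V=p$ and $T^*T=(pap)^{-1}-p\le c_1^2p$. Let $T'=(c_1^2p-T^*T)^{1/2}$. To each $\xi\in H$ we attach the vectors
$$\alpha=V^*a^{1/2}\xi\in pH,\qquad\beta=(1-VV^*)a^{1/2}\xi,\qquad n=(1-a)^{1/2}\xi.$$
Thus
$$\|\alpha\|^2+\|\beta\|^2=\langle a\xi,\xi\rangle,\qquad\|\alpha\|^2+\|\beta\|^2+\|n\|^2=\|\xi\|^2.$$
If $\xi\in pH$, then $\alpha=(pap)^{1/2}\xi$, $\beta=0$, and $n=T\alpha$.

Define $B,L:H\to H^4$ and $U:pH\to H^4$ by
$$\begin{aligned}B\xi&=(\sqrt{1+\epsilon}\,\alpha,\ \sqrt r\,\beta,\ \sqrt\epsilon\,n,\ 0),\\ U\alpha&=r^{-1/2}(\sqrt{1+\epsilon}\,\alpha,\ 0,\ \sqrt\epsilon\,T\alpha,\ \sqrt\epsilon\,T'\alpha),\\ L\xi&=U\alpha+(0,\beta,0,0).\end{aligned}$$
Then $U$ is an isometry, $L^*L=a$, and $B^*B\ge a+\epsilon1$. Hence
$$s_0=B(B^*B)^{-1}w(B^*B)^{-1}B^*$$
is a self-adjoint contraction. It satisfies $B^*s_0B=w$ and vanishes on the fourth summand of $H^4$. Regard $H^4$ as the first half of $H^8$, and let
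$$s=\begin{pmatrix}s_0&(1-s_0^2)^{1/2}\\(1-s_0^2)^{1/2}&-s_0\end{pmatrix},\qquad e=UU^*.$$

For $\xi\in pH$, the vectors $B\xi$ and $\sqrt r\,U\alpha$ differ only in the fourth coordinate. So $r\langle sU\alpha,U\alpha\rangle=\langle w\xi,\xi\rangle$, and this has modulus at most $\|\alpha\|^2$. As $\xi$ runs through $pH$, so does $\alpha$. Therefore $\|ese\|\le1/r$. Take $\sigma$ from Lemma 2.2, and put
$$x=L^*\sigma L.$$
Then $\pm x\le a$, and $e\sigma e=r\,ese$ gives $pxp=pwp$.

*The estimate.* Fix a unit vector $\xi\in H$ and let $\ell=L\xi$. Then $\|e\ell\|=\|\alpha\|$, $\|(1-e)\ell\|=\|\beta\|$, and
$$B\xi=\sqrt r\,\ell+\sqrt\epsilon\,\zeta,\qquad\text{where }\zeta=(0,\,0,\,n-T\alpha,\,-T'\alpha).$$
Since $T^*T+T'^2=c_1^2p$,
$$\|\zeta\|\le\|n\|+c_1\|\alpha\|\le m^{-1/2},\qquad\|e\zeta\|\le c_1(\epsilon/r)^{1/2}\|\zeta\|.$$
Hence $\epsilon\|\zeta\|^2\le\delta$ and $2\sqrt{r\epsilon}\,\|e\zeta\|\le2\delta$. Put $\gamma=\|(1-e)s\ell\|$. Expanding $\langle w\xi,\xi\rangle=\langle sB\xi,B\xi\rangle$, we obtain
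$$|\langle(w-x)\xi,\xi\rangle|\le|\langle(rs-\sigma)\ell,\ell\rangle|+2\sqrt{r\epsilon}\,\gamma\,(\|n\|+c_1\|\alpha\|)+3\delta.\tag{4}$$

Let $\nu=K/(c_1+c_2)$. Since $c_2\ge\sqrt2$, we have $1\le\nu\le\sqrt2$. Now
$$2\gamma(\|n\|+c_1\|\alpha\|)\le K\|n\|^2+c_1\nu\|\alpha\|^2+\Big(\frac1K+\frac{c_1}\nu\Big)\gamma^2,$$
$$\gamma^2=\|\beta\|^2+\langle(e-ses)\ell,\ell\rangle.$$
By the Cauchy–Schwarz inequality,
$$\frac1K+\frac{c_1}\nu=\frac{1+c_1(c_1+c_2)}K\le(1+c_1^2)^{1/2}=m^{-1/2}.$$
So (3) applies with $\lambda=\sqrt{r\epsilon}\,(1/K+c_1/\nu)$. Since $\sqrt{2r\delta}=c_2\sqrt{r\epsilon}$, the right side of (4) is at most
$$\sqrt{r\epsilon}\,\Big[K\|n\|^2+(c_1+c_2)\nu\|\alpha\|^2+\Big(\frac1K+\frac{c_1+c_2}\nu\Big)\|\beta\|^2\Big]+(3+\sqrt2)\delta.$$
All three coefficients in the bracket equal $K$. Thus
$$\|x-w\|\le K\sqrt\epsilon\,(1+\delta/2)+(3+\sqrt2)\delta.$$
If $K\sqrt\epsilon\le2$, this is less than $K\sqrt\epsilon+6\delta$. Otherwise the trivial bound $\|x-w\|\le2+\epsilon$ suffices. ∎

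For $0<m\le1$ let
$$\kappa(m)=\big(\tfrac32+\sqrt{2-2m}\,\big)^{1/2}.$$
As $m$ decreases from $1$ to $0$, $\kappa(m)$ increases from $\sqrt{3/2}$ to $1+1/\sqrt2$.

**Theorem 2.4.** *Assume (1). Let $0<\eta\le D=\|h-k\|$, and suppose that the spectrum of $p(h-k)p$ omits $(0,\eta)$, as it does if $p(h-k)p\ge\eta p$. Let $y$ be admissible.*

*(i) The set $\mathcal A_0(y)$ is non-empty and $\sigma$-weakly dense in $\mathcal B_0(y)$.*

*(ii) Let $\epsilon>0$, and let $x'\in qA_{sa}q$ satisfy $px'p=y$ and $k-\epsilon q\le x'\le h+\epsilon q$. Then there is $x\in qA_{sa}q$ with $pxp=y$, $k\le x\le h$, and*
$$\|x-x'\|\le\Big[\kappa\Big(\frac\eta D\Big)\Big(\frac\epsilon\eta\Big)^{1/2}+6\,\frac\epsilon\eta\Big]D.\tag{5}$$
*If $\epsilon\le\eta$, then also $\|x-x'\|\le4(\epsilon/\eta)^{1/2}D$.*

*(iii) The exponent $1/2$ and the constant $\kappa(\eta/D)$ are best possible for every pair $0<\eta\le D$. More precisely, there are $p,h,k$ in $A=\mathbb M_5$, with $q=1$, $\|h-k\|=D$ and $p(h-k)p=\eta p$, such that*
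$$\lim_{\epsilon\to0}\frac{\omega_A(\epsilon)}{(\epsilon/\eta)^{1/2}D}=\kappa(\eta/D).$$

*Proof.* For any $x'\in\mathcal B_\epsilon(y)$, with $y$ admissible or not, apply Lemma 2.3 to
$$a=(h-k)/D,\qquad w=(2x'-h-k)/D,\qquad m=\eta/D,$$
with $2\epsilon/D$ in place of $\epsilon$. It shows that $\operatorname{dist}(x',\mathcal B_0(y))$ is strictly less than the right side of (5). So $\omega(\epsilon)\to0$, and Proposition 1.4(ii) gives (i) and (5).

Let $t=(\epsilon/\eta)^{1/2}\le1$. If $t\le1/3$, the right side of (5) is at most $4tD$. If $t\ge1/3$, then $\|x-x'\|\le D+\epsilon\le(1+t^2)D\le4tD$. This completes (ii).

(iii) By scaling we may take $D=2$ and $\eta=2m$. Let $e_1,\dots,e_5$ be the standard basis of $\mathbb C^5$, and let $h=-k=a=\operatorname{diag}(1,0,1,0,1)$. Let $p$ be the projection onto the span of
$$u_1=e_1+c_1e_2,\qquad u_2=e_3+c_1e_4.$$
Then $pap=mp$.

Given $\epsilon>0$, put $G=a+\epsilon1$ and $r=1+\epsilon/m$. Define $\psi,\phi\in[0,\pi/2)$ and $\theta$ by
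$$\tan\psi=c_1\big(\epsilon/(1+\epsilon)\big)^{1/2},\qquad\cos\phi=1/r,\qquad\theta=\psi+\phi.$$
Then
$$G^{1/2}u_1=\sqrt r(\cos\psi\,e_1+\sin\psi\,e_2),\qquad G^{1/2}u_2=\sqrt r(\cos\psi\,e_3+\sin\psi\,e_4).$$
Let $X$ be the partial isometry with initial space $\operatorname{span}(e_1,e_2)$ such that
$$X(\cos\theta\,e_1+\sin\theta\,e_2)=\cos\psi\,e_3+\sin\psi\,e_4,\qquad X(-\sin\theta\,e_1+\cos\theta\,e_2)=e_5.$$
Put $w=G^{1/2}(X+X^*)G^{1/2}$. Then $\pm w\le G$. Also $\langle wu_i,u_i\rangle=0$ and $\langle wu_1,u_2\rangle=r\cos\phi=1$, so $\pm pwp\le pap$.

Suppose $\pm x\le a$ and $pxp=pwp$. Then $x=axa$ is a contraction with $\langle xe_1,e_3\rangle=1$. Hence $xe_1=e_3$ and $xe_2=0$, so $xe_5$ is orthogonal to $e_1$ and $e_2$. Since $we_5\in\operatorname{span}(e_1,e_2)$, it follows that
$$\omega_A(\epsilon)^2\ge\|we_5\|^2=(1+\epsilon)(\epsilon+\sin^2\theta).\tag{6}$$
As $\epsilon\to0$ we have $\theta/\sqrt\epsilon\to c_1+c_2$. So the right side of (6) is asymptotic to $K^2\epsilon=\kappa(m)^2(\epsilon/\eta)D^2$. Together with (5), this proves (iii). ∎

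**Remark 2.5.** The same example gives the correct order for all $\epsilon$. By (6), $\omega_A(\epsilon)\ge\epsilon$. If $\epsilon/m\le1/3$, then $\psi,\phi\le\pi/4$, and so $\omega_A(\epsilon)\ge\sin\phi\ge(\epsilon/m)^{1/2}$. Also $\omega_A$ is non-decreasing, and under the hypotheses of the theorem $\omega_A(\epsilon)\le D+\epsilon$. Hence the worst value of $\omega_A(\epsilon)$, for given $\eta$ and $D$, lies within universal constant factors of
$$\epsilon+D\min\{1,(\epsilon/\eta)^{1/2}\}.$$

In two special cases we obtain the best bound for every $\epsilon$. Part (i) below identifies the optimal function in [B2, Theorem 2.2(ii)]. Part (ii) removes the factor $2$ from [B1, Lemma 3.1(b)], which is discussed in [B2, Remark 2.9].

**Corollary 2.6.** *Let $\epsilon>0$.*

*(i) Assume (1) with $p=0$. Then $\omega_A(\epsilon)\le(\epsilon^2+\frac12\epsilon\|h-k\|)^{1/2}$.*

*(ii) Let $p_1,p_2$ be projections in a von Neumann algebra $M$. If $t\in M$, $\|p_1tp_2\|\le1$ and $\|t\|\le1+\epsilon$, then there is $t'\in M$ with $p_1t'p_2=p_1tp_2$, $\|t'\|\le1$ and $\|t'-t\|\le(2\epsilon+\epsilon^2)^{1/2}$.*

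*Both bounds are attained in $\mathbb M_2$.*

*Proof.* (i) Combine Lemma 2.1 with Proposition 1.4. For equality take $h=-k=\operatorname{diag}(R,0)$, and let $x'$ be off-diagonal with both entries $(\epsilon^2+\epsilon R)^{1/2}$.

(ii) Replacing $t$ by $\left(\begin{smallmatrix}0&t\\t^*&0\end{smallmatrix}\right)$ and both projections by $p_1\oplus p_2$, we may assume $t=t^*$ and $p_1=p_2$. Dilate $t/(1+\epsilon)$ to a symmetry $s\in\mathbb M_2(M)$, as in the proof of Lemma 2.3. Apply Lemma 2.2 with $e=p_1\oplus0$ and $\delta=\epsilon$, and let $t'$ be the upper left entry of $\sigma$. For equality take $p_1=p_2=\operatorname{diag}(1,0)$ and $t=\left(\begin{smallmatrix}1&\rho\\\rho&-1\end{smallmatrix}\right)$, where $\rho=(2\epsilon+\epsilon^2)^{1/2}$. ∎

## §3. Stability without a spectral gap.

Let $g=h-k$, and let $b=g^{1/2}$ and $E$ be as in Lemma 1.3. The element
$$S=b(1-E)b$$
is Krein's shorted operator of $g$ (see [AT]). By Lemma 1.3 it is the largest $x$ with $0\le x\le g$ and $pxp=0$. We consider two conditions on $p$ and $g$.

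**(a)** $gp(pgp+t1)^{-1}pg$ converges in norm as $t\to0^+$.

**(b)** For every $s>0$ there is $t>0$ such that
$$z\big(\chi_{(0,t)}(pgp)\big)\ z\big(\chi_{[s,\infty)}(pgp)\big)\ z\big(\chi_{[s,\infty)}(S)\big)=0.$$

**Lemma 3.1.** *In any von Neumann algebra, $\omega(\epsilon)\to0$ as $\epsilon\to0$ if and only if (a) and (b) hold.*

*Proof.* We may assume $k=0$ and $h=g$. Put
$$E_t=\chi_{(0,t)}(bpb),\qquad F_s=E-E_s,\qquad R_s=\chi_{[s,\infty)}\big((1-E)g(1-E)\big).$$
By polar decomposition, these are equivalent to the three spectral projections in (b), in that order. Moreover
$$F_s=bpY_s,\quad\text{where }Y_s=pb(bpb)^{-1}F_s\text{ has norm at most }s^{-1/2}.\tag{7}$$
Here the inverse is taken on the range of $F_s$.

The element in (a) equals $bEb-bW_tb$, where $W_t=t(bpb+t1)^{-1}E$. We have $W_t\to0$ strongly, and $\frac12E_t\le W_t\le E_s+(t/s)1$. So (a) is equivalent to $\|bE_t\|\to0$.

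*Sufficiency.* Let $x'\in\mathcal B_\epsilon(y)$, and let $\tau$ be as in Lemma 1.3. By Lemma 2.1 there is $\sigma$ with $0\le\sigma\le1$ and
$$\|x'-b\sigma b\|\le\epsilon':=(\epsilon^2+\tfrac12\epsilon\|g\|)^{1/2}.$$
Then $\|pb(\sigma-\tau)bp\|\le\epsilon'$, and (7) gives $\|F_s(\sigma-\tau)F_s\|\le\epsilon'/s$. The element $x=b\big(\tau+(1-E)\sigma(1-E)\big)b$ is in $\mathcal B_0(y)$, and
$$b\sigma b-x=bE(\sigma-\tau)Eb+2\operatorname{Re}\,bE\sigma(1-E)b.$$
Writing $E=F_s+E_s$ in the first term, we get
$$\omega(\epsilon)\le\epsilon'+\|g\|\epsilon'/s+2\|b\|\,\|bE_s\|+2\|bE\|\,\|S\|^{1/2}.\tag{8}$$

Fix $s$ and choose $t$ as in (b). Then $M$ is the direct sum of three central summands, on which respectively $E_t=0$, $E=E_s$, and $\|S\|\le s$. On the first summand $\omega(\epsilon)\to0$ by Lemma 2.3. On each of the other two we apply (8). Thus
$$\limsup_{\epsilon\to0}\omega(\epsilon)\le4\|b\|\max(\|bE_s\|,s^{1/2}).$$
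By (a), the right side tends to $0$ with $s$.

*Necessity of (a).* Since $\|E_tbp\|^2\le t$, the element $x'=S+bE_tb-pbE_tbp$ lies in $\mathcal B_t(0)$. Every $x\in\mathcal B_0(0)$ satisfies $x\le S$, so that $x'-x\ge bE_tb-t1$. Hence $\|bE_t\|^2\le\omega(t)+t$.

*Necessity of (b).* Suppose that (a) holds and that (b) fails for some $s$. For $0<t<s$, the projections $E_t,F_s,R_s$ are mutually orthogonal, and the product of their central supports is non-zero. So there are non-zero matrix units $(e_{ij})_{0\le i,j\le2}$ with $e_{00}\le E_t$, $e_{11}\le F_s$ and $e_{22}\le R_s$. Consider the projections
$$\tau=\tfrac12(e_{00}+e_{01}+e_{10}+e_{11}),\qquad\sigma=\tfrac12(e_{11}+e_{12}+e_{21}+e_{22}).$$
Put
$$y=pb\tau bp,\qquad x'=b\sigma b+pb(\tau-\tfrac12e_{11})bp.$$
The last term has norm at most $\epsilon_t=t/2+(t\|g\|)^{1/2}$. Since $E\sigma E=\frac12e_{11}$, we have $x'\in\mathcal B_{\epsilon_t}(y)$.

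Each element of $\mathcal B_0(y)$ has the form $b\sigma'b$ with $0\le\sigma'\le1$ and $E\sigma'E=\tau$. Because $\tau$ is a projection, this forces $\sigma'E=\tau$. Let $\zeta$ be a unit vector in the range of $e_{11}$. By (7), $\zeta=b\xi$ with $\|\xi\|\le s^{-1/2}$. Then
$$\|b(\sigma-\sigma')b\xi\|=\tfrac12\|b(e_{21}-e_{01})\zeta\|\ge\tfrac12(s^{1/2}-\|bE_t\|).$$
Therefore
$$\omega(\epsilon_t)\ge\tfrac12s^{1/2}(s^{1/2}-\|bE_t\|)-\epsilon_t.$$
As $t\to0$ the right side tends to $s/2$, while $\epsilon_t\to0$. ∎

**Theorem 3.2.** *Assume (1). Then $\omega_A(\epsilon)\to0$ as $\epsilon\to0$ if and only if $p$ and $g=h-k$ satisfy (a) and (b) in $qA^{**}q$. In that case every admissible $y$ has an extension $x\in qA_{sa}q$ with $k\le x\le h$, and these extensions are $\sigma$-weakly dense in $\mathcal B_0(y)$.*

*Proof.* Combine Lemma 3.1 with both parts of Proposition 1.4. ∎

**Example 3.3.** Conditions (a) and (b) hold if $pgp$ has closed range, and also if $p$ is central. So Theorem 3.2 contains both of the cases treated in [B2].

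For a case of neither kind, let $A=c\otimes\mathbb M_2$, the algebra of convergent sequences in $\mathbb M_2$. Let $q=1$, $p=\operatorname{diag}(1,0)$, and
$$g_n=\begin{pmatrix}\delta_n&\beta_n\\\bar\beta_n&1\end{pmatrix},\qquad0<\delta_n\to0,\quad|\beta_n|^2\le\delta_n.$$
Here (b) always holds, with $t=s$. Condition (a) holds exactly when $|\beta_n|^2/\delta_n\to0$. In Brown's counterexample [B2, Example 2.11], $|\beta_n|^2=\delta_n$.

On the other hand, let $A=c\otimes\mathbb M_3$, $p=\operatorname{diag}(1,1,0)$ and $g_n=\operatorname{diag}(1/n,1,1)$. Then (a) holds and (b) fails. Thus neither condition implies the other, and stability can fail even when $p$ commutes with $h$ and $k$.

## §4. Closed faces for which the extension always exists.

In this section $q=1$, $p$ is a closed projection, and $A^{**}$ acts in the universal representation. A projection $f$ has *finite rank* if $fA^{**}f$ is finite dimensional. For $g\in A^{**}_+$ consider the following condition, which depends only on $pgp$:
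$$(1-p)\,z\big(\chi_{(0,t)}(pgp)\big)\text{ has finite rank for some }t>0.\tag{9}$$

**Lemma 4.1.** *Assume (1) with $q=1$. If $g=h-k$ satisfies (9), then $\mathcal A_0(y)\ne\emptyset$ for every admissible $y$.*

*Proof.* Let $z$ be the central projection in (9). Put $f=(1-p)z$, $p'=p+f$, and $B=\operatorname{her}(1-p)$. Multiplication by $z$ maps $B$ onto a $\sigma$-weakly dense subspace of $fA^{**}f$, hence onto all of it. If $J$ is the kernel, then $J^{**}\subset(1-z)B^{**}$. Equality holds, since both spaces have the same finite codimension in $B^{**}$. So $1-p'=(1-z)(1-p)$ supports the hereditary subalgebra $J$, and $p'$ is closed.

Choose $d\in B$ with $zd=f$. Then $dp'=f$. The Kadison transitivity theorem gives $A^{**}f=Af$, and so
$$p'A^{**}f=p'Adp'\subset p'Ap'.$$
Take $x_0\in\mathcal B_0(y)$, and take $a\in A_{sa}$ with $pap=y$. Then
$$p'(x_0-a)p'\in p'A^{**}f+fA^{**}p'\subset p'Ap'.$$
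Hence $y'=p'x_0p'$ is admissible for $p'$, and $py'p=y$.

Consider the function $\omega$ belonging to $p'$. On $zA^{**}$ it vanishes, because $p'z=z$. On $(1-z)A^{**}$ the spectrum of $p'gp'$ omits $(0,t)$, so Lemma 2.3 applies. Thus $\omega(\epsilon)\to0$. By Proposition 1.4, $y'$ extends to an element of $A_{sa}$ between $k$ and $h$. ∎

For the next two lemmas fix a positive lsc element $g$ which fails (9). Put $e_t=\chi_{(0,t)}(pgp)$ and $z_t=z(e_t)$. Call a hereditary C\*-subalgebra $C$ of $A$ *large* if $z_t1_C$ has infinite rank for all $t>0$, where $1_C$ is the support projection of $C$. By assumption $\operatorname{her}(1-p)$ is large.

**Lemma 4.2.** *If $C$ is large and $t>0$, then there are a large $C'\subset C$ and a positive contraction $d\in C$ such that $dC'=0$ and $z_t\chi_{\{1\}}(d)\ne0$.*

*Proof.* The C\*-algebra $z_tC$ is infinite dimensional. So there is $a\in C_+$ such that the spectrum of $z_ta$ contains two points $0<\lambda_1<\lambda_2$. Choose $\lambda_1<\mu_1<\mu_2<\lambda_2$. The commuting projections
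$$\chi_{(\mu_1,\infty)}(a)\qquad\text{and}\qquad1_C-\chi_{[\mu_2,\infty)}(a)$$
support hereditary subalgebras $C_1$ and $C_2$ of $C$, and their join is $1_C$. Since $z_s$ decreases as $s\downarrow0$, at least one $C_i$ is large. Take $C'=C_i$ and $d=f(a)$, where $f$ is continuous, $0\le f\le1$, and $f=1$ near $\lambda_i$. We require $f$ to be supported in $(0,\mu_1)$ if $i=1$, and in $(\mu_2,\infty)$ if $i=2$. ∎

The next construction is modelled on [B2, Example 2.11].

**Lemma 4.3.** *There is a positive lsc $h\in A^{**}$ such that $php\in pA_+p$ and no $x\in A$ satisfies $0\le x\le h$ and $pxp=php$.*

*Proof.* The set $L=\{c\in A:\lim_{t\to0}\|ce_t\|=0\}$ is a closed left ideal. Let $u$ be the support projection of $L\cap L^*$. We first show that
$$e_t\le u\quad\text{for all }t>0.\tag{10}$$
Since $L\supset\operatorname{her}(1-p)$, we have $1-u\le p$. If $a\in A$ and $0\le a\le g$, then $\|a^{1/2}e_t\|^2\le t$. So $a^{1/2}\in L$, and $a(1-u)=0$. By 1.1(i), $g$ is a $\sigma$-weak limit of such elements $a$. Hence $pgp(1-u)=pg(1-u)=0$, which proves (10).

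Let $\delta_n=10^{-n}$. We construct recursively contractions $c_n\in L$, mutually orthogonal positive contractions $d_n\in\operatorname{her}(1-p)$, and unit vectors $\psi_n,\phi_n$, such that
$$p\psi_n=\psi_n,\qquad d_n\phi_n=\phi_n,\qquad|\langle c_n\psi_n,\phi_n\rangle|\ge0.9,\qquad\sum_{j<n}\delta_j^2\|c_j\psi_n\|^2\le\delta_n^2.$$
At stage $n$ we have a large $C\subset\operatorname{her}(1-p)$ orthogonal to $d_1,\dots,d_{n-1}$. Choose $t$ so small that $\sum_{j<n}\delta_j^2\|c_je_t\|^2\le\delta_n^2$. Lemma 4.2 provides $d_n$ and the large algebra for the next stage.

Since $z(e_t)\chi_{\{1\}}(d_n)\ne0$, there is a non-zero partial isometry $v\in A^{**}$ with $v^*v\le e_t$ and $vv^*\le\chi_{\{1\}}(d_n)$. Let $\psi_n$ be a unit vector in its initial space, and let $\phi_n=v\psi_n$. By the Kaplansky density theorem there is a contraction $c\in A$ with $\|c\psi_n-\phi_n\|<0.05$. By (10) there is $c'$ in an approximate identity of $L\cap L^*$ with $\|c'\psi_n-\psi_n\|<0.05$. Take $c_n=cc'$. This completes the construction.

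Now put
$$b_n=d_n+\delta_nc_n,\qquad h=\sum_nb_n^*b_n.$$
The partial sums are bounded, because $b_n^*b_n\le2d_n^2+2\delta_n^21$ and the $d_n$ are orthogonal. So $h$ is lsc. Also $php=p(\sum\delta_n^2c_n^*c_n)p\in pA_+p$. We have
$$\langle h\psi_n,\psi_n\rangle=\sum_j\delta_j^2\|c_j\psi_n\|^2\le3\delta_n^2.$$
Since $\sum\delta_j^2=1/99$, the Cauchy–Schwarz inequality gives
$$|\langle h\psi_n,\phi_n\rangle|=\Big|\delta_n\langle c_n\psi_n,\phi_n\rangle+\sum_j\delta_j^2\langle c_j\psi_n,c_j\phi_n\rangle\Big|\ge\big(0.9-\sqrt{3/99}\big)\delta_n\ge0.7\,\delta_n.$$

Suppose $x\in A$, $0\le x\le h$ and $pxp=php$. Then $(h-x)p=0$, so $x\psi_n=h\psi_n$. The Cauchy–Schwarz inequality for $x$ now gives
$$\langle x\phi_n,\phi_n\rangle\ge0.49/3>0.16\quad\text{for all }n.$$
But by Dini's theorem on $Q$, there is $N$ with $x\le\sum_{j\le N}b_j^*b_j+\frac1{10}1$. For $n>N$ this gives $\langle x\phi_n,\phi_n\rangle\le\frac1{99}+\frac1{10}<0.16$, a contradiction. ∎

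**Theorem 4.4.** *For a closed projection $p$ in $A^{**}$ the following are equivalent.*

*(i) Whenever $h$ is lsc, $k$ is usc, $k\le h$, $y\in pA_{sa}p$ and $pkp\le y\le php$, there is $x\in A_{sa}$ with $pxp=y$ and $k\le x\le h$.*

*(ii) Every positive lsc $g\in A^{**}$ satisfies (9).*

*(iii) For every $a\in A_+$ there is $t>0$ such that $(1-p)\,z(\chi_{(0,t)}(pap))$ has finite rank.*

*Proof.* Lemma 4.1 shows that (ii) implies (i), and Lemma 4.3 shows that (i) implies (ii). Clearly (ii) implies (iii).

Suppose that (iii) holds and (ii) fails, and take $h$ from Lemma 4.3. Since $php\in pA_+p$, (iii) shows that $h$ satisfies (9). Then Lemma 4.1, applied with $k=0$ and $y=php$, contradicts the choice of $h$. ∎

**Remark 4.5.** (i) The conditions of the theorem hold if $p$ is central, if $p$ has finite rank, or if $1-p$ has finite rank.

(ii) Suppose $A$ is simple and non-elementary and $p\ne1$. Then $\operatorname{her}(1-p)$ is full, simple and infinite dimensional. So $(1-p)z$ has infinite rank for every non-zero central projection $z$. In this case the extension always exists if and only if $pap$ has closed range for every $a\in A_+$.

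## §5. Concluding remarks and questions.

Existence and stability are different properties. Let $A$ be the algebra of compact operators on $\ell^2$, let $1-p$ be the projection onto the first basis vector, and let $k=0$ and $h=\operatorname{diag}(1,\frac12,\frac13,\dots)$. Every admissible $y$ extends, by Theorem 4.4. But (b) fails, so $\omega_A(\epsilon)$ does not tend to $0$.

Theorem 2.4 and Remark 2.5 determine the worst cost of correction exactly to leading order as $\epsilon\to0$, and up to universal factors for all $\epsilon$. We have not found its exact value for fixed $\epsilon$, except in the cases of Corollary 2.6. In particular, let $C$ be the least constant for which $\omega_A(\epsilon)\le C(\epsilon/\eta)^{1/2}D$ holds throughout the range $\epsilon\le\eta$. We have shown only that $1+1/\sqrt2\le C\le4$.

**Question 1.** Is $C=1+1/\sqrt2$?

The proof of Lemma 4.2 uses the functional calculus in $\operatorname{her}(1-p)$. This has no obvious substitute when $A$ is replaced by $qAq$.

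**Question 2.** What is the analogue of Theorem 4.4 for extension from $p$ to an arbitrary closed projection $q\ge p$?
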